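# The Manin–Vallette interchange laws are entrywise products of symmetric matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin and Vallette proved that the black and white products take part in 2-monoidal structures on quadratic data, both for algebras and for binary operads. We deduce all four of their structures from one observation: the entrywise product of two symmetric matrices is symmetric. The proof treats algebras and operads together and needs no finiteness assumption.

## 1. Introduction

### The theorem and its known proof

Manin [M] defined four products $\bullet,\circ,\otimes,\underline\otimes$ of quadratic algebras. Ginzburg and Kapranov [GK] extended $\bullet$ and $\circ$ to binary quadratic operads. Manin and Vallette [MV] introduced operadic analogues $\circledcirc,\underline\circledcirc$ of the other two. Their central result is that each of the pairs

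$$(\bullet,\underline\otimes),\qquad(\otimes,\circ),\qquad(\bullet,\underline\circledcirc),\qquad(\circledcirc,\circ)$$

is a lax 2-monoidal structure in the sense of [V]. The two operadic pairs are also stated to give colax structures. These results are Proposition 3.1, Corollary 3.1 and Propositions 4.1 and 4.2 of [MV]. Throughout, we follow the arXiv version of that paper.

The proof in [MV] is the only one I have found in the literature. For the first pair, it splits the relations of the source of the interchange map into nine summands. It shows that six are annihilated and two are preserved, and it expands the last into signed monomials. The analysis is then repeated for operads, with additional parity considerations. The two pairs involving $\circ$ are deduced by duality in finite dimensions. For these, the infinite-dimensional case is asserted and left to a parallel computation.

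For algebras, one could instead realise $\circ$ as the Segre product and $\otimes$ as the tensor product of graded algebras (see [M] or [S, §4.1]). That route needs these identifications and reaches $\bullet$ through duality. It does not cover the operadic pairs.

### What is new

The theorem is due to Manin and Vallette; the new contribution is the proof. Here it is for the black product of ungraded quadratic algebras.

Write a tensor $r\in(V_1\oplus V_2)^{\otimes2}$ as a $2\times2$ matrix with entries $r_{ij}\in V_i\otimes V_j$. It is a relation of $A_1\,\underline\otimes\,A_2$ exactly when it is symmetric and each $r_{ii}$ is a relation of $A_i$. The interchange map sends $r\otimes s$ to the entrywise product $(r_{ij}\otimes s_{ij})$. This matrix is symmetric, and its diagonal entries are relations of $A_i\bullet B_i$ by definition. So the interchange map preserves relations.

The rest of the theorem comes from the same argument.

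- For operads, "symmetric" refers to two transposes instead of one.
- For the white product, one multiplies matrices of linear maps instead of matrices of tensors. This works in any dimension.
- For the unit maps, one notes that the all-ones matrix is symmetric. The proofs in [MV] do not check that these maps preserve relations.

Section 2 recalls the definitions, and Section 3 is the complete proof. Neither relies on a cited result. Section 4 is a supplement, which proves and corrects a secondary statement of [MV] on eight further pairs of products.

## 2. Definitions and statement

Let $K$ be a field of characteristic different from $2$. Vector spaces may have any dimension. We treat two cases together.

- **Algebra case.** $\mathcal V$ is the category of $\mathbb Z$-graded vector spaces, and $n=1$.
- **Operad case.** $\mathcal V$ is the category of $\mathbb Z$-graded $\mathbb S_2$-modules, and $n=3$. The generator $t$ of $\mathbb S_2$ acts diagonally on tensor products and trivially on $K$.

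### Quadratic data

Put $Q(V,W)=(V\otimes W)^{\oplus n}$, and write $\tau_k(v,w)$ for $v\otimes w$ placed in the $k$-th summand. Abbreviate $Q(V)=Q(V,V)$ and $Q(f)=Q(f,f)$.

In the operad case, $Q(V)$ is the arity three part of the free operad on $V$. The 3-cycles of $\mathbb S_3$ permute $\tau_1,\tau_2,\tau_3$ cyclically. The transposition $(12)$ exchanges $\tau_2$ with $\tau_3$ and replaces $w$ by $tw$ in every $\tau_k(v,w)$.

A *quadratic datum* is a pair $A=(V,R)$, where $V\in\mathcal V$ and $R=R(A)$ is a subspace of $Q(V)$, required to be $\mathbb S_3$-stable in the operad case. A morphism $(V,R)\to(W,S)$ is a map $f\colon V\to W$ in $\mathcal V$ with $Q(f)R\subset S$. We call this category $\mathcal D$. In [MV] it is **QD** in the algebra case and **BOQD** in the operad case.

### Black and white products

Define natural maps

$$\Psi\colon\ Q(V,V')\otimes Q(W,W')\ \rightleftarrows\ Q(V\otimes W,\,V'\otimes W')\ \colon\Phi$$

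by

$$\begin{aligned}
\Psi\big(\tau_k(v,v')\otimes\tau_l(w,w')\big)&=\delta_{kl}\,(-1)^{|v'||w|}\,\tau_k(v\otimes w,\,v'\otimes w'),\\
\Phi\big(\tau_k(v\otimes w,\,v'\otimes w')\big)&=(-1)^{|v'||w|}\,\tau_k(v,v')\otimes\tau_k(w,w').
\end{aligned}$$

For elements $x\in Q(V,V')$ and $y\in Q(W,W')$, and for linear maps $a$ and $b$ from these two spaces to arbitrary ungraded vector spaces, write

$$x\cdot y=\Psi(x\otimes y),\qquad a\cdot b=(a\otimes b)\,\Phi .$$

The black and white products of $A=(V,R)$ and $B=(W,S)$ are

$$A\bullet B=\big(V\otimes W,\ \Psi(R\otimes S)\big),\qquad A\circ B=\big(V\otimes W,\ \Phi^{-1}(R\otimes Q(W)+Q(V)\otimes S)\big).$$

Thus $R(A\bullet B)$ is spanned by the products $r\cdot s$ with $r\in R$ and $s\in S$. The usual formula for the kernel of a tensor product of linear maps gives

$$R(A\circ B)=\ker(a\cdot b)\quad\text{whenever }\ker a=R\text{ and }\ker b=S.\tag{1}$$

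Let $u=(1,\dots,1)\in K^n=Q(K)$, and let $\varepsilon\colon K^n\to K$ be the sum of the coordinates. Put $I=(K,Ku)$ and $J=(K,\ker\varepsilon)$.

### The two sums

For $A_i=(V_i,R_i)$, put

$$A_1\boxplus A_2=(V_1\oplus V_2,\ R_1\oplus M^+\oplus R_2),\qquad A_1\boxminus A_2=(V_1\oplus V_2,\ R_1\oplus M^-\oplus R_2).$$

Here $M^\pm=M^\pm(V_1,V_2)$ is spanned by the elements

$$\tau_k(v,w)\pm(-1)^{|v||w|}\tau_k(w,v)\qquad(v\in V_1,\ w\in V_2\text{ homogeneous}).$$

In the operad case, $v$ and $w$ must be eigenvectors of $t$ with the same eigenvalue. In that case $M^-$ has the additional generators $\tau_k(v,w)$ and $\tau_k(w,v)$ for eigenvectors with opposite eigenvalues.

In the notation of [MV], $\boxplus$ is $\underline\otimes$ or $\underline\circledcirc$, and $\boxminus$ is $\otimes$ or $\circledcirc$.

All four products are monoidal structures, with associators and unitors inherited from $\mathcal V$. We recall why. The maps $\Psi,\Phi$ and the subspaces $M^\pm$ are natural and respect the $\mathbb S_3$-actions, so the products are bifunctors. Both dot products are associative, since the two bracketings perform the same signed permutation of tensor factors within each summand $k$. Their units are $u$ and $\varepsilon$. By the descriptions of the relations above, $\bullet$ and $\circ$ are therefore associative, with units $I$ and $J$. Finally, $M^\pm$ is additive in each variable. Hence either bracketing of a triple sum has the relations $\bigoplus_iR_i\oplus\bigoplus_{i<j}M^\pm(V_i,V_j)$, and the unit is $0=(0,0)$.

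### The statement

A *duoidal category* $(\mathcal C,\diamond,E,\star,F,\zeta)$ [AM, Chapter 6] has two monoidal structures $(\diamond,E)$ and $(\star,F)$, a natural transformation

$$\zeta\colon(A\star A')\diamond(B\star B')\to(A\diamond B)\star(A'\diamond B'),$$

and unit maps $E\to E\star E$, $\ F\diamond F\to F$, $\ E\to F$. These must make

- **(D1)** $\star$ a lax monoidal functor with respect to $\diamond$;
- **(D2)** $\diamond$ a colax monoidal functor with respect to $\star$;
- **(D3)** $E$ a $\star$-comonoid and $F$ a $\diamond$-monoid.

In the terminology of [V] and [MV], (D1) says that $(\mathcal C,\diamond,\star)$ is *lax 2-monoidal*, and (D2) says that $(\mathcal C,\star,\diamond)$ is *colax 2-monoidal*.

Let

$$\varphi\colon\ (V_1\oplus V_2)\otimes(W_1\oplus W_2)\ \rightleftarrows\ (V_1\otimes W_1)\oplus(V_2\otimes W_2)\ \colon\psi$$

be the projection and the inclusion.

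**Theorem.** *In both the algebra case and the operad case, for all $A_i=(V_i,R_i)$ and $B_i=(W_i,S_i)$, the maps*

$$\begin{aligned}
\varphi&\colon(A_1\boxplus A_2)\bullet(B_1\boxplus B_2)\longrightarrow(A_1\bullet B_1)\boxplus(A_2\bullet B_2),\\
\psi&\colon(A_1\circ B_1)\boxminus(A_2\circ B_2)\longrightarrow(A_1\boxminus A_2)\circ(B_1\boxminus B_2)
\end{aligned}$$

*are morphisms of quadratic data. They make $(\mathcal D,\bullet,I,\boxplus,0,\varphi)$ and $(\mathcal D,\boxminus,0,\circ,J,\psi)$ duoidal categories.*

This contains the four results of [MV] listed in the introduction, including their colax assertions. (The colax assertion of [MV, Proposition 4.2] must be read with the products in the order $(\circ,\circledcirc)$, as the direction of $\psi$ requires.)

## 3. Proof

### Step 1. Transposes

Define $\sigma\colon Q(V,W)\to Q(W,V)$ by $\sigma\tau_k(v,w)=(-1)^{|v||w|}\tau_k(w,v)$. By a *transpose* $\theta$ we mean $\sigma$ in the algebra case, and either $\sigma$ or $\sigma\,Q(t,t)$ in the operad case. Every transpose satisfies

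$$\theta(x\cdot y)=\theta x\cdot\theta y,\qquad(a\cdot b)\theta=a\theta\cdot b\theta.\tag{2}$$

For $\sigma$, the two sides perform the same permutation of four tensor factors, with its Koszul sign. For $Q(t,t)$, the identities are instances of the naturality of $\Psi$ and $\Phi$.

We have $Q(V_1\oplus V_2)=\bigoplus_{i,j}Q(V_i,V_j)$. So an element $r$ of this space is a matrix of components $r_{ij}$, and a linear map $a$ on it is a matrix of restrictions $a_{ij}$. Call $r$ *symmetric* if $r_{21}=\theta r_{12}$ for every transpose $\theta$. Call $a$ *symmetric* if $a_{12}=a_{21}\theta$ for every transpose $\theta$. The definitions of the two sums now read as follows.

> **(+)** $r$ lies in $R(A_1\boxplus A_2)$ if and only if $r$ is symmetric and $r_{ii}\in R_i$ for $i=1,2$.
>
> **(−)** $a$ kills $R(A_1\boxminus A_2)$ if and only if $a$ is symmetric and $a_{ii}$ kills $R_i$ for $i=1,2$.

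Indeed, in the algebra case $M^\pm=\{x\pm\sigma x: x\in Q(V_1,V_2)\}$. In the operad case, split $Q(V_1,V_2)$ into the two eigenspaces of $Q(t,t)$. On the $+1$ eigenspace, both transposes equal $\sigma$, and the same description applies. On the $-1$ eigenspace, they equal $\sigma$ and $-\sigma$, so symmetry means that the corresponding parts of both off-diagonal entries vanish. This is what the definitions of $M^+$ and $M^-$ require.

### Step 2. The map $\varphi$

Let $r\in R(A_1\boxplus A_2)$ and $s\in R(B_1\boxplus B_2)$, and put $z=Q(\varphi)(r\cdot s)$. The $i$-th component of $\varphi$ is the tensor product of the two $i$-th projections. Naturality of $\Psi$ therefore gives

$$z_{ij}=r_{ij}\cdot s_{ij}.$$

By (+) and (2), we have $z_{ii}\in R(A_i\bullet B_i)$ and

$$z_{21}=\theta r_{12}\cdot\theta s_{12}=\theta z_{12}.$$

By (+), $z$ is a relation of the target. The elements $r\cdot s$ span the relations of the source, so $\varphi$ is a morphism.

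### Step 3. The map $\psi$

Let $a$ and $b$ be the quotient maps with kernels $R(A_1\boxminus A_2)$ and $R(B_1\boxminus B_2)$, and put $c=(a\cdot b)\,Q(\psi)$. The $i$-th component of $\psi$ is the tensor product of the two $i$-th inclusions. Naturality of $\Phi$ therefore gives

$$c_{ij}=a_{ij}\cdot b_{ij}.$$

By (−) and (2), the map $c_{ii}$ kills $R(A_i\circ B_i)$, and

$$c_{12}=a_{21}\theta\cdot b_{21}\theta=c_{21}\theta.$$

By (−), $c$ kills the relations of the source. By (1), this says that $\psi$ is a morphism.

### Step 4. Units

Let $\Delta\colon K\to K\oplus K$ be the diagonal and $\nabla\colon K\oplus K\to K$ the sum. All four entries of $Q(\Delta)u$ equal $u$, and all four entries of $\varepsilon\,Q(\nabla)$ equal $\varepsilon$. Transposes act as the identity on $Q(K)$, so both matrices are symmetric. By (+) and (−), the maps

$$\Delta\colon I\to I\boxplus I\qquad\text{and}\qquad\nabla\colon J\boxminus J\to J$$

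are morphisms. All the other unit maps are zero.

### Step 5. The axioms

A diagram in $\mathcal D$ commutes if and only if it commutes in $\mathcal V$, so relations play no further role. In particular, $\varphi$ and $\psi$ are natural. What remains is the standard interchange between $\otimes$ and $\oplus$ (compare [AM, Chapter 6]).

The associativity diagrams in (D1) and (D2) concern the spaces

$$\bigoplus_{i,j,l\le2}U_i\otimes V_j\otimes W_l\qquad\text{and}\qquad\bigoplus_{i,j\le3}V_i\otimes W_j.$$

For $\varphi$, both paths in each diagram are the projection onto the summands whose indices are all equal. For $\psi$, both paths are the inclusion of these summands.

The unit diagrams for $K$ say that $\varphi(\Delta\otimes\mathrm{id})$, $(\nabla\otimes\mathrm{id})\psi$ and their mirror images are the identity of $V_1\oplus V_2$. Each of them does send $(v_1,v_2)$ to $(v_1,v_2)$. The unit diagrams for $0$ hold because $\varphi$ and $\psi$ are the identity when $V_i=W_i=0$ for one value of $i$.

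Finally, (D3) holds because $\Delta$ is coassociative with counit $K\to0$, the sum $\nabla$ is associative with unit $0\to K$, and the conditions on $0$ are trivial. ∎

**Remark on conventions.** The operadic definitions in [MV] do not display Koszul signs, although the proof there uses them. We have included them throughout. The version with no signs is the special case obtained by doubling all degrees.

The operadic black product is also often twisted by the sign representation, so that $t$ acts on $V\otimes W$ by $-t\otimes t$ and on the unit by $-1$. Then $\Psi$ is equivariant up to sign, so it still preserves submodules. The operator $Q(t,t)$ is unchanged, because the extra sign occurs twice. The proof therefore applies verbatim to this convention.

## 4. Supplement: diagonal, triangular and full matrices

Entrywise multiplication also preserves patterns of zeros. For $P\subset\{12,21\}$, put

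$$A_1\sqcup_PA_2=\Big(V_1\oplus V_2,\ R_1\oplus R_2\oplus\bigoplus_{ij\in P}Q(V_i,V_j)\Big).$$

These products are monoidal for the same reason as $\boxplus$. For operads they are the products $\vee,\triangleleft,\triangleright,\oplus$ of [MV], all taken with generators $V_1\oplus V_2$.

Proposition 4.4 of [MV] states that the eight ordered pairs $(\bullet,\sqcup_P)$ and $(\circ,\sqcup_P)$ are both lax and colax 2-monoidal. The matrix description shows that one must either reverse each pair or omit the unit axioms.

**Proposition.** *Let $\diamond$ be $\bullet$ or $\circ$.*

1. *Both $\varphi$ and $\psi$ are morphisms between $(A_1\sqcup_PA_2)\diamond(B_1\sqcup_PB_2)$ and $(A_1\diamond B_1)\sqcup_P(A_2\diamond B_2)$. They satisfy the associativity axioms for both orders of the products, and $(\mathcal D,\sqcup_P,\diamond)$ is lax and colax 2-monoidal.*
2. *In the operad case, $\varphi$ makes $(\mathcal D,\diamond,\sqcup_P)$ lax 2-monoidal if and only if $P=\{12,21\}$. The map $\psi$ makes it colax 2-monoidal if and only if $P=\varnothing$.*

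*Proof.* (1) In (+), replace "symmetric" by "the off-diagonal entries outside $P$ vanish". In (−), replace it by "the entries in $P$ vanish". Steps 2 and 3 then treat $\varphi$ for $\bullet$ and $\psi$ for $\circ$.

Next consider $\psi$ for $\bullet$. Since $\Psi$ is surjective, the relations of the source are spanned by products $x\cdot y$, where $x$ and $y$ are relations of $A_1\sqcup_PA_2$ and $B_1\sqcup_PB_2$ supported in one common position $ij$. The map $Q(\psi)$ sends each of these to the same product in the target.

Finally consider $\varphi$ for $\circ$. Let $z$ be the image of a relation under $Q(\varphi)$. Let $R_{ij}$ and $S_{ij}$ be the spaces of $ij$-entries of relations of $A_1\sqcup_PA_2$ and $B_1\sqcup_PB_2$. Naturality gives

$$\Phi z_{ij}\in R_{ij}\otimes Q(W_i,W_j)+Q(V_i,V_j)\otimes S_{ij}.$$

For $i=j$, this says that $z_{ii}\in R(A_i\circ B_i)$. For an off-diagonal position outside $P$, it gives $z_{ij}=0$, since $\Phi$ is injective. So $z$ is a relation.

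The axioms hold by Step 5. For the order $(\sqcup_P,\diamond)$, the only unit map needed is the identity of $0$.

(2) Let $E$ be the unit of $\diamond$. On generators, the unit axioms force the maps $E\to E\sqcup_PE$ and $E\sqcup_PE\to E$ to be $\Delta$ and $\nabla$. By Step 5, it remains to decide when these are morphisms. In the operad case, $0\ne R(E)\ne Q(K)$.

For a nonzero $r\in R(E)$, all four entries of $Q(\Delta)r$ equal $r$. So $\Delta$ is a morphism exactly when $P=\{12,21\}$. The map $Q(\nabla)$ is the identity of $Q(K)$ on each of the four positions. So $\nabla$ is a morphism exactly when $P=\varnothing$. ∎
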